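# THE RELAXATION TIME OF QUANTUM DOUBLE MODELS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the relaxation time of Kitaev's quantum double model in a heat bath, for every non-trivial finite group. On the $L\times L$ torus at inverse temperature $\beta$, it has order $e^{2\beta}L^{-2}\log L$ for $L\le e^{\beta/2}$ and order $\beta e^{\beta}$ for $L\ge e^{\beta/2}$. The activation energy of a large system is therefore half the energy needed to create a pair of anyons.

## 1 Introduction

A basic question about a topological quantum memory is how long it takes to relax when coupled to a heat bath. We consider Kitaev's model [12] for a finite group $G$ of order $d\ge2$, on the $L\times L$ square torus with edges oriented rightwards and upwards. The Hilbert space has an orthonormal basis of *configurations* $g=(g_e)$, with $g_e\in G$. The gauge transformation $A_v(h)$ replaces $g_e$ by $hg_e$ on edges leaving the vertex $v$, and by $g_eh^{-1}$ on edges entering it. A *cell* is a vertex or a face. The model and its Davies dynamics [5] are specified as follows.

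1. The Hamiltonian is $H=\sum_c n_c$, summed over cells, where $n_c=1-P_c$. For a vertex, $P_v=d^{-1}\sum_hA_v(h)$. For a face, $P_p$ projects onto the configurations which are *flat* at $p$, meaning that the holonomy around $p$ is trivial. These projections commute.

2. Each edge $e$ is coupled to the bath by a copy $\{O_{e,\alpha}\}$ of a fixed finite family of self-adjoint single-edge operators. Together with $1$, their span contains the projections $\delta_e^a$ onto $g_e=a$ and the translations $u_e^a:g_e\mapsto ag_e$. For the toric code one can take $\sigma^x,\sigma^z$.

3. The rates obey $\gamma(-\omega)=e^{-\beta\omega}\gamma(\omega)$. For $\omega\ge0$ they lie between two positive constants, as Glauber and Metropolis rates do.

4. Write $K(\omega)$ for the component of an operator $K$ which lowers the energy by $\omega$. The generator is
$$\mathcal LX=\sum_{e,\alpha,\omega}\gamma(\omega)\Big(O_{e,\alpha}(\omega)^*XO_{e,\alpha}(\omega)-\tfrac12\{O_{e,\alpha}(\omega)^*O_{e,\alpha}(\omega),X\}\Big).$$

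The relaxation time $t_{\rm rel}$ is the inverse spectral gap of $\mathcal L$. Alicki, Fannes and Horodecki [1] bounded it for the toric code, uniformly in $L$ and exponentially in $\beta$. Abelian groups were treated in [13], and further low-temperature bounds for the toric code appear in [6]. Modified logarithmic Sobolev inequalities are also known in the Abelian case [17]. For general $G$, Lucia, Pérez-García and Pérez-Hernández [15] proved a bound which is uniform in $L$ but doubly exponential in $\beta$, and they expected that this dependence was not optimal. See also [10, 16].

Physical arguments and simulations for the toric code [4, 7] indicate that the true time scale is set by diffusion of anyons, with a crossover depending on $L$. To our knowledge, matching bounds have not been proved even in that case.

We prove in Section 4 that, for every $G$,
$$t_{\rm rel}\asymp e^{2\beta}\,\frac{\log\ell}{\ell^2},\qquad \ell\asymp\min(L,e^{\beta/2}).$$
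Section 2 reduces the motion and fusion of non-Abelian anyons to electrical resistance estimates for a scalar function. Resistance plays a similar role for classical coalescing particles in [9]. Section 3 treats regions of size $\ell$, where the quantum double of $G$ accounts for the last two anyons. Section 4 glues these regions together and constructs slow observables. Section 5 mentions some remaining questions.

Throughout, $\beta$ and $L$ exceed a constant depending on $G$. The constants in $\lesssim$ and $\asymp$ depend only on $G$, the couplings and the bounds on the rates.

## 2 Role of single-edge moves

Put
$$\lambda=(e^\beta-1)^{-1},\qquad \ell=\min(L,\lambda^{-1/2}),\qquad w=\prod_c(\lambda+P_c).$$
The Gibbs state is proportional to $w$. We write $\|X\|^2={\rm Tr}(wX^*X)$, and $\|X\|_2$ for the Hilbert–Schmidt norm. The generator is self-adjoint for $\|\cdot\|$, with the standard Dirichlet form
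$$\mathcal E(X)=\tfrac12\sum_{e,\alpha,\omega}\gamma(\omega)\,\|[O_{e,\alpha}(\omega),X]\|^2 .$$
Thus $t_{\rm rel}$ is the best constant in $\min_{z\in\mathbb C}\|X-z\|^2\le t_{\rm rel}\,\mathcal E(X)$. Let $\mathcal E_e$ be the part of $\mathcal E$ coming from edges within a sufficiently large fixed distance of $e$. Then $\sum_e\mathcal E_e\lesssim\mathcal E$.

We call an operator $K$ *cheap* near $e$ if its operator norm is $\lesssim1$ and
$$\min(1,e^{\beta\omega})\,\|[K(\omega),X]\|^2\lesssim\mathcal E_e(X)$$
for all $\omega$ and $X$, and if the same holds for $K^*$. The operators $\delta_e^a,u_e^a$ are cheap. Cheapness is preserved by fixed linear combinations, by adjoints and by taking components. There are two further rules.

(a) If $B,K$ are cheap and $B$ commutes with $H$, then $BK$ and $KB$ are cheap.

(b) If $K$ is cheap and $K(\omega)=0$ for all $\omega<0$, then $K^*K$ is cheap.

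Both follow from the Leibniz rule and the bound $\|ZK(\omega)\|\lesssim e^{-\beta\omega/2}\|Z\|$, which holds because $K(\omega)w=e^{-\beta\omega}wK(\omega)$. For example, in (b) we have
$$\|[K(\omega)^*K(\omega'),X]\|\lesssim\|[K(\omega'),X]\|+e^{-\beta\omega'/2}\|[K(\omega)^*,X]\|,$$
and $\min(1,e^{\beta(\omega'-\omega)})e^{-\beta\omega'}\le e^{-\beta\omega}$.

Let $c,c'$ be either the two endpoints of $e$ or the two faces containing it. Put
$$K_a=\delta_e^a,\quad f=\delta^1_e\quad\text{(vertices)},\qquad K_a=d^{-1/2}u_e^a,\quad f=d^{-1}\sum_au_e^a\quad\text{(faces)}.$$
In both cases $f$ is a projection commuting with all cell projections except $P_c,P_{c'}$. Directly from the definitions,
$$fP_cf=\frac fd,\qquad P_cfP_c=\frac{P_c}d,\qquad \sum_aK_a^*P_cK_a=\frac1d,\qquad P_cK_aP_c\in\mathbb CP_c,\tag{1}$$
and likewise for $c'$. Hence the *hop*
$$T=dP_cfP_{c'}$$
is a partial isometry with $T^*T=P_{c'}$ and $TT^*=P_c$. It is the identity on the range of $P_cP_{c'}$.

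**Lemma 2.1.** *Each $P_c$ is cheap near the edges incident to $c$.*

**Proof.** We treat all vertices first and then all faces. Let $\Pi_j$ project onto $n_c+n_{c'}=j$. By (1), $\Pi_0K_a\Pi_1=0$. So for $j=1,2$, the part of $K_a$ which lowers $n_c+n_{c'}$ by $j$ is $K_a^{(j)}=\Pi_{2-j}K_a\Pi_2$.

For vertices, $K_a^{(j)}=K_a(j)$. For faces, the only other cell affected by $K_a$ is the initial vertex $v$ of $e$. So $K_a^{(j)}$ is a sum of terms $BK_a(\omega)B'$ with $B,B'\in\{P_v,n_v\}$ and $\omega\ge j-1$. In both cases $K_a^{(j)}$ is cheap and has no component raising the energy. Since $P_c+P_{c'}=\Pi_1+2\Pi_0$, (1) gives
$$\sum_a\sum_{j=1,2}j\,K_a^{(j)*}K_a^{(j)}=\frac2d\,\Pi_2 .$$
Thus $\Pi_2$ is cheap by (b).

The operator $U=T-\Pi_0$ is a partial isometry from $n_cP_{c'}$ to $P_cn_{c'}$. By (1),
$$(1-\Pi_2)(d\,f(0)-1)=U+U^* .$$
So $U+U^*$ and its square $\Pi_1$ are cheap. Hence $n_c+n_{c'}$ is cheap, for every pair of neighbours. If $c''\ne c'$ is another neighbour of $c$, then $[n_c+n_{c''},U+U^*]=U^*-U$. Therefore $U$ is cheap, and so is $n_c=\Pi_2+U^*U$. ∎

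A *region* $R$ is a closed subcomplex which is a product of two factors, each an arc of length at least two or the whole circle. We write $|R|$ for its number of cells, and put $\mathcal E_R=\sum_{e\subset R}\mathcal E_e$. An edge is *interior* if both its faces lie in $R$.

Let $M_R$ be the algebra generated by the $\delta_e^a$ for edges of $R$, the $u_e^a$ for interior edges, and the $A_v(h)$ for vertices of $R$. Let $N_R$ be its commutant. Then $P_c\in M_R$ for $c\in R$, and $P_c\in N_R$ otherwise. For the whole torus, $N_R=\mathbb C$.

We factor $w=w_Rw_{\rm out}$, where
$$w_R=\prod_{c\in R}(\lambda+P_c)=\sum_{S}\lambda^{|S|}Q_S,\qquad Q_S=\prod_{c\in R\setminus S}P_c .$$
Here $S$ runs over sets of cells of $R$. Its elements are the cells which are allowed to be excited. We write $S+c$ for $S\cup\{c\}$.

Fix an observable $X$ and put $\tilde X=Xw_{\rm out}^{1/2}$. For $Y\in N_R$ define
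$$\varphi(S)=\|(\tilde X-Y)Q_S\|_2 .$$
Let $E_R$ be the orthogonal projection onto $N_R$ for $\|\cdot\|$. Since $w_{\rm out}\in N_R$,
$$\|X-E_RX\|^2=\min_{Y\in N_R}\sum_S\lambda^{|S|}\varphi(S)^2.\tag{2}$$

Let $C_e$ be the set of cells of $R$ incident to $e$. For $A\subset C_e$ put $q_A=\prod_{c\in C_e\setminus A}P_c$. We define $\nabla_e(S)$ to be the maximum of $\|[K,\tilde X]Q_S\|_2$ over the following operators $K\in M_R$:

- the $P_c$ with $c\in C_e$;
- the $q_{A'}\delta_e^aq_A$ and, for interior $e$, the $q_{A'}u_e^aq_A$, where $|A|,|A'|\le|S\cap C_e|$.

Finally, put
$$D(S)=\sum_{e\subset R}\nabla_e(S)^2,\qquad D^+(S)=\sum_{c\in R\setminus S}D(S+c).$$

**Lemma 2.2.** *We have $\sum_S\lambda^{|S|}D(S)\lesssim\mathcal E_R(X)$.*

**Proof.** Every $K$ in the list is cheap by Lemma 2.1 and (a). Also $\sum_S\lambda^{|S|}\|[K,\tilde X]Q_S\|_2^2=\|[K,X]\|^2$ for every $K\in M_R$. This deals with the $P_c$ and with the components $K(\omega)$, $\omega\ge0$.

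Let $K'=K(-m)$ with $m>0$. Then $K'=K'B$, where $B$ projects onto states with at most $|A'|-m$ excitations in $C_e$. Consequently
$$[K',X]=[K',X]B+K'[B,X](1-B).$$
The second term is controlled because $B$ is cheap and commutes with $H$. For the first, comparison of joint eigenvalues gives
$$\sum_{S:\,|S\cap C_e|\ge|A'|}\lambda^{|S|}Q_SB\lesssim\lambda^mw_R .$$
Its contribution is therefore $\lesssim\lambda^m\|[K',X]\|^2\lesssim\mathcal E_e(X)$. ∎

Two consequences of the definitions will be used repeatedly. First,
$$\|(1-Q_S)\tilde XQ_S\|_2^2\le\sum_{c\in R}\|[P_c,\tilde X]Q_S\|_2^2\lesssim D(S')\qquad\text{for any }S'\supset S.\tag{3}$$
Secondly, let $S'$ arise from $S$ by moving one cell to a vacant neighbour, along or across $e$. The corresponding hop satisfies $TQ_ST^*=Q_{S'}$ and commutes with $Y$. Hence
$$|\varphi(S')-\varphi(S)|\lesssim\nabla_e(S)+\nabla_e(S').\tag{4}$$
Here and below, single-edge moves are multiplied by the appropriate $q_A,q_{A'}$, which does not change their action on the range of $Q_S$.

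Fix a large constant $N$, to be chosen in Section 4 in terms of $d$. A *basic region* is either a rectangle with sides in $[\ell,N\ell]$, where $\ell=\lambda^{-1/2}$, or the whole torus when $L\le N\ell$. Its vertices form a grid graph, and so do its faces. On grids with sides $\asymp\ell$ we use the standard resistance and Poincaré inequalities [14]
$$|\psi(x)-\psi(y)|^2\lesssim\log\ell\sum_{z\sim z'}|\psi(z)-\psi(z')|^2,\qquad \sum_x|\psi(x)-\bar\psi|^2\lesssim\ell^2\sum_{z\sim z'}|\psi(z)-\psi(z')|^2,\tag{5}$$
where $\bar\psi$ is the mean. The second also holds on a product of two such grids, and for functions with values in a Hilbert space.

We call $S$ *good* if it contains both a vertex and a face.

**Proposition 2.3.** *For a basic region $R$ and any $Y\in N_R$,*
$$\sum_{S\ {\rm good}}\lambda^{|S|}\varphi(S)^2\lesssim\lambda^2\sum_{v,p}\varphi(\{v,p\})^2+\ell^2\log\ell\;\mathcal E_R(X).$$

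**Proof.** We first show, for good $S$ and any cell $x$, that
$$\varphi(S+x)^2\lesssim\varphi(S)^2+\log\ell\;D^+(S).\tag{6}$$

Let $x\notin S$ be a vertex joined by $e$ to a vertex of $S$. By (1), $Q_{S+x}=d\sum_a\delta_e^aQ_S\delta_e^a$. Commuting $\tilde X-Y$ past $\delta_e^a$ gives
$$\varphi(S+x)\le b:=d^2\big(\varphi(S)+D^+(S)^{1/2}\big).$$
The function $\psi(x)=(\varphi(S+x)-b)_+$ on vertices thus vanishes on $S$ and its neighbours. Its other increments are bounded by (4). The first inequality in (5) now gives (6) for all vertices.

Next let $x\notin S$ be a face sharing the edge $e$ with a face of $S$. Let $v$ be the initial vertex of $e$. By (1),
$$Q_{S+x}=\sum_aJ_aQ_{S+v}J_a^*,\qquad J_a=q_{(S+x)\cap C_e}\,u_e^a\,q_{(S+v)\cap C_e}.$$
The norm $\|[J_a,\tilde X]Q_{S+v}\|_2$ is at most $\nabla_e(S+v)$ if $v\notin S$, and at most $\nabla_e(S+x)$ if $v\in S$. So
$$\varphi(S+x)\le d\max_v\varphi(S+v)+d\,D^+(S)^{1/2}.$$
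We repeat the truncation argument on the grid of faces, and then apply (6) for vertices. This proves (6) for faces.

Let $a_k$ be the sum of $\lambda^k\varphi(S)^2$ over good sets of size $k$. Such a set has at least $k-2$ elements whose removal leaves it good. Summing (6) and using $\lambda\ell^2\le1$, we obtain for $k\ge3$
$$a_k\le\frac Ck\,a_{k-1}+C\ell^2\log\ell\sum_{|S|=k}\lambda^kD(S).$$
We iterate and sum over $k$, using $\sum_jC^j/j!<\infty$ and Lemma 2.2. ∎

In the second step two fluxes are exchanged for a flux and a charge. The number of allowed excitations never increases, which is why non-Abelian fusion costs no further power of $\lambda$.

## 3 Relaxation on rectangles and small tori

It remains to control one vertex and one face. Let $\tau_R$ be the trace-preserving conditional expectation onto $N_R$. It is the product of the following maps:

- $Z\mapsto\sum_a\delta_e^aZ\delta_e^a$, for each edge of $R$;
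- the normalised partial trace over each interior edge;
- the average of the conjugations by $A_v(h)$, for each vertex of $R$.

These orthogonal projections all commute, because $A_v(h)$ is a tensor product of permutation matrices. Note also that $\tau_R(KZ)=\tau_R(ZK)$ for $K\in M_R$. The same definitions apply to a disjoint union of regions.

**Lemma 3.1.** *If $S$ contains a vertex and a face in each component of $R$, then $\tau_R(Q_S)=d^{|S|-|R|}$.*

**Proof.** Expand the vertex factors of $Q_S$ into gauge transformations. Each is trivial at some vertex of every component. If it is not the identity, it fixes no configuration on $R$, so the maps of the first kind annihilate it. This leaves a factor $1/d$ for each vertex outside $S$.

Now remove the face factors one at a time, moving outwards from the faces of $S$. At each step the chosen face has an interior edge which occurs in no other remaining factor. The partial trace over that edge gives $1/d$. ∎

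**Proposition 3.2.** *For a basic rectangle $R$,*
$$\|X-E_RX\|^2\lesssim\ell^2\log\ell\;\mathcal E_R(X).$$

**Proof.** Write $Q_{vp}=Q_{\{v,p\}}$ and $\kappa=d^{2-|R|}$. By Lemma 3.1, $\|YQ_{vp}\|_2^2=\kappa\|Y\|_2^2$ for $Y\in N_R$. The orthogonal projection of $\tilde XQ_{vp}$ onto $N_RQ_{vp}$ is $Y_{vp}Q_{vp}$, where $Y_{vp}=\kappa^{-1}\tau_R(\tilde XQ_{vp})$. Put
$$\rho(v,p)=\|(\tilde X-Y_{vp})Q_{vp}\|_2 .$$

For each face $p$, choose one of its interior edges $e$. Let $e$ run from $v$ to $v'$, and let $p'$ be its other face. Let $k$ be the holonomy around $p$, read from $v$ starting along $e$, and put $Q=Q_{vp}$. We claim that
$$QM_RQ={\rm span}\{\mathbf 1[k=a]\,A_v(h)\,Q:\ a,h\in G\}.\tag{7}$$
That is, this corner is the image of the quantum double of $G$.

Indeed, $M_R$ is spanned by products of a function of $g|_R$, a gauge transformation in $R$, and a change of interior edges. The complement of the open face $p$ in $R$ deformation retracts onto $\partial R$. Hence two configurations which are flat on $R\setminus p$ and differ only on interior edges are related by a gauge transformation at interior vertices. This transformation depends only on their restrictions to $R$. So $QM_RQ$ is spanned by operators $QFQ\,A_v(h)$, with $F$ a function of $g|_R$. The compression averages $F$ over gauge transformations away from $v$. The result depends only on $k$, since the loop around $p$ generates $\pi_1(R\setminus p,v)$. This proves (7).

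Both kinds of generator are products of two single-edge moves. With $T_a=dP_v\delta_e^aP_{v'}$ and $J_a=P_pu_e^aP_{p'}$, we have
$$T_1^*T_a=A_v(a^{-1})P_{v'},\qquad J_a^*J_a=\mathbf 1[k=a^{-1}]P_{p'}.$$
The intermediate sets are $\{v',p\}$ and $\{v,p'\}$. The commutant of (7) on the range of $Q$ is $N_RQ$. We average $Q\tilde XQ$ over the finite group generated by the $A_v(h)$ and the $\pm1$-valued functions of $k$. The Leibniz rule and (3) give
$$\rho(v,p)^2\lesssim D(\{v,p\})+D(\{v',p\})+D(\{v,p'\}).$$

Since (4) holds for every $Y$, it also holds for $\rho$. We apply the first inequality in (5) in the vertex variable, for each $p$. This gives
$$\sum_{v,p}\rho(v,p)^2\lesssim\ell^2\log\ell\sum_{v,p}D(\{v,p\}),$$
where the sums now run over all pairs.

Under a hop $T$ of either cell, $Y_{vp}$ changes by $\kappa^{-1}\tau_R(T^*[\tilde X,T]Q_{vp})$. In the norm $\kappa^{1/2}\|\cdot\|_2$, this is $\lesssim\nabla_e(\{v,p\})$. Take $Y$ to be the mean of the $Y_{vp}$. The second inequality in (5) and Lemma 2.2 then give
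$$\lambda^2\sum_{v,p}\varphi(\{v,p\})^2\lesssim\ell^2\log\ell\;\mathcal E_R(X).$$
Proposition 2.3 extends this bound to the sum over good sets.

Finally, $\varphi(S)\le\varphi(S+c)$. Averaging over cells $c$ of a missing type yields
$$\sum_{S\ne\emptyset\ {\rm not\ good}}\lambda^{|S|}\varphi(S)^2\lesssim\frac1{\lambda\ell^2}\sum_{S\ {\rm good}}\lambda^{|S|}\varphi(S)^2.\tag{8}$$
The empty set is treated in the same way, with a factor $(\lambda\ell^2)^{-2}$. Here $\lambda\ell^2=1$, so (2) completes the proof. ∎

On a small torus we must also carry an anyon around the non-contractible loops.

**Proposition 3.3.** *If $L\le N\lambda^{-1/2}$, then $t_{\rm rel}\lesssim\lambda^{-2}L^{-2}\log L$.*

**Proof.** Take $R$ to be the torus, so that $\tilde X=X$ and $L\asymp\ell$. Fix a vertex $v$ and a face $p$. The holonomies $(a,b)$ along the horizontal and vertical loops through $v$ identify the range of $Q_{vp}$ with $\mathbb C[G\times G]$. The range of $Q_{\{v\}}$ consists of the functions supported on commuting pairs. That of $Q_{\{p\}}$ consists of the conjugation-invariant functions.

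Let $S\subset\{v,p\}$. We consider the following operators $W=Q_SWQ_S$:

(i) if $v\in S$, multiplication by $\mathbf 1[a=h]$ or by $\mathbf 1[b=h]$;

(ii) if $p\in S$, averaging over $b$ or over $a$.

We claim that
$$\|[X,W]Q_S\|_2^2\lesssim\log L\;D^+(S).\tag{9}$$

By symmetry we consider the first operator in each case. In the universal cover take a strip $[0,L]\times[0,\lfloor L/3\rfloor]$, made of vertices with origin $v$ in case (i), and of faces with origin $p$ in case (ii). After reflecting it vertically if necessary, none of its elementary squares surrounds a lift of the other cell of $\{v,p\}$. Delete the corners $(0,0)$ and $(L,0)$.

Start with $J_{(1,0)}=KQ_S$, where $K$ is $\delta_e^h$ in case (i) and $f$ in case (ii), for the edge of the first step. Define $J_x$ by following this with hops along a path from $(1,0)$ to $x$. Then $J_x$ is a contraction and $J_x=Q_{S+x}J_x$.

The result does not depend on the path. In case (i), induction using (1) shows that $J_x=\mathbf 1[{\rm hol}_x=h]Q_S$. Here ${\rm hol}_x$ is the holonomy from the origin to $x$ within the flat strip. In case (ii), a hop changes the crossed edge to the unique value which makes the face just left flat. Four hops around a vertex therefore change a configuration by a gauge transformation at that vertex. They act as the identity on vectors invariant there.

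Put $\psi(x)=\|[X,J_x]Q_S\|_2$. By the Leibniz rule, the increment of $\psi$ between neighbours $x,x'$ is $\lesssim\nabla_e(S+x)+\nabla_e(S+x')$. By (3), $\psi(1,0)^2\lesssim D^+(S)$. So (5) gives $\psi(L-1,0)^2\lesssim\log L\;D^+(S)$.

We close the loop by applying $Q_Sf$ for the edge of the last step. In case (i) this produces $d^{-1}\mathbf 1[a=h]Q_S$. In case (ii), follow the straight path. The resulting operator resamples the vertical edges in the row of $p$, uniformly subject to flatness away from $p$, and multiplies by $d^{-1}$. This fixes $a$ and makes $b$ uniform. In both cases we obtain $W/d$, and one more use of the Leibniz rule proves (9).

For $S=\{v,p\}$, the operators (i) and (ii) generate all matrices on $\mathbb C[G\times G]$. These matrices do not depend on $L$. By (3) and (9), $XQ_{vp}$ is therefore close to a multiple of $Q_{vp}$. Since $Q_\emptyset\le Q_{vp}$, we may take the multiple to be $Y={\rm Tr}(XQ_\emptyset)/{\rm Tr}\,Q_\emptyset$. Thus
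$$\varphi(\{v,p\})^2\lesssim\log L\;D^+(\{v,p\}).$$
By Lemma 2.2 and Proposition 2.3, the good sets contribute $\lesssim\lambda^{-1}\log L\;\mathcal E(X)$ to (2). By (8), all non-empty sets together contribute $\lesssim\lambda^{-2}L^{-2}\log L\;\mathcal E(X)$.

For the empty set we use (9) with $S=\{v\}$ and with $S=\{p\}$. The ground space has a basis indexed by conjugacy classes of commuting pairs. Polynomials in the operators (i) give the projections onto these basis vectors. The compressions of the operators (ii) have positive entries linking $(a,b)$ to $(a,1)$, and $(a,1)$ to $(1,1)$. Together they generate all matrices on the ground space. The errors made in compressing the commutators are bounded by the sum in (3). Hence
$$\varphi(\emptyset)^2\lesssim\log L\,\big(D^+(\{v\})+D^+(\{p\})\big).$$
Averaging over $v,p$ and applying Lemma 2.2 bounds this by a constant times $\lambda^{-2}L^{-2}\log L\;\mathcal E(X)$. ∎

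## 4 Relaxation on arbitrary tori

We pass to large systems by the usual bisection method [2], adapted to commuting Hamiltonians in [11]. The required estimate comes from comparing conditional expectations in the completely positive order, as in [3, 8].

**Lemma 4.1.** *Let a region $R=R_1\cup R_2$ be split in one direction into two regions. Suppose that the overlap $V$ consists of one or two strips, each with at least $n$ faces. If $\varepsilon=4d^4(1+d\lambda)^{-n}<1/4$, then*
$$(1-4\varepsilon)\|X-E_RX\|^2\le\|X-E_{R_1}X\|^2+\|X-E_{R_2}X\|^2 .$$

**Proof.** Let $B$ be any of $R,R_1,R_2,V$. The element $z_B=\tau_B(w_B)$ is central in $N_B$. Taking inner products with $N_B$ shows that
$$E_BX=z_B^{-1}\tau_B(w_B^{1/2}Xw_B^{1/2}).$$
In particular, $E_B$ is unital, completely positive and preserves the Gibbs state.

Put $\zeta=\lambda+1/d$. Then $\zeta^{-|B|}z_B$ is the expectation of $d^{|B|-|S|}\tau_B(Q_S)$, where each cell belongs to $S$ independently with probability $\lambda/\zeta$. By Lemma 3.1, this operator equals $1$ outside an event of probability at most $4(1+d\lambda)^{-n}$. It always lies between $0$ and $d^4$, since $Q_S$ increases with $S$ and we need add at most four cells to apply that lemma. So
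$$1-\varepsilon\le\zeta^{-|B|}z_B\le1+\varepsilon.\tag{10}$$

The factors of $w_{R_1}$ outside $V$ belong to $N_{R_2}\subset N_V$. Using $\tau_{R_1}=\tau_{R_1}\tau_V$, we find
$$E_{R_1}E_{R_2}X=z_{R_1}^{-1}\,\tau_{R_1}\Big(z_V\,z_{R_2}^{-1}\,\tau_{R_2}\big(w_R^{1/2}Xw_R^{1/2}\big)\Big).$$
Each $z$ commutes with the operator it multiplies. Moreover $\tau_{R_1}\tau_{R_2}=\tau_R$, by the product description in Section 3. Hence (10) shows that
$$\Psi=\frac{E_{R_1}E_{R_2}-(1-4\varepsilon)E_R}{4\varepsilon}$$
is completely positive. It is unital and preserves the Gibbs state, so it contracts $\|\cdot\|$ by the Schwarz inequality. Thus $E_{R_1}E_{R_2}-E_R=4\varepsilon\Psi(1-E_R)$ has norm at most $4\varepsilon$.

Finally, orthogonal projections $E\le E_1,E_2$ always satisfy
$$(1-E_1)+(1-E_2)\ge(1-\|E_1E_2-E\|)(1-E);$$
see [15, Section 2]. This gives the result. ∎

For the opposite bound we use Wilson loops spread over all scales up to $\ell$.

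**Proposition 4.2.** *We have $t_{\rm rel}\gtrsim\lambda^{-2}\ell^{-2}\log\ell$.*

**Proof.** We test on multiplication by real gauge-invariant functions $F(g)$. These commute with every $P_c$. Call the non-flat faces of $g$ its *fluxes*.

Let $\nu$ be the following law. Choose a set $S$ of faces independently with probability $q=d\lambda/(1+d\lambda)\asymp\lambda$, and then choose $g$ uniformly among configurations flat outside $S$. The diagonal of the Gibbs state is comparable to $\nu$, for two reasons. The diagonal of $\prod_v(\lambda+P_v)$ is constant up to a factor $d$, since a gauge transformation fixing $g$ is determined by its value at one vertex. Also, there are $d^{L^2+|S|}$ configurations flat outside $S\ne\emptyset$, and this count is correct up to a factor $d$ for $S=\emptyset$.

It follows that the Gibbs variance of $F$ is $\asymp{\rm Var}_\nu F$. We also have
$$\frac{\mathcal E(F)}{{\rm Tr}\,w}\lesssim\mathcal E_\nu(F):=\mathbb E_\nu\sum_{g'}|F(g)-F(g')|^2,\tag{11}$$
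where $g'$ differs from $g$ on one edge and has no more fluxes than $g$. To see this, decompose $[O_{e,\alpha},F]$ into blocks between joint eigenspaces of the $P_c$. By detailed balance, opposite blocks contribute equally. Up to a factor two we may thus keep only the sum $Z$ of the blocks which do not increase the number of fluxes. Since $Z$ changes only $g_e$, the operator $Z^*Z$ is at most $d$ times its diagonal. This gives (11). In every move occurring there, the changed edge borders a flux of $g$.

Put $m=\lfloor\log_2(\ell/4)\rfloor$ and
$$F_1=\frac1m\sum_{r=2,4,\dots,2^m}\frac1{r^2}\sum_{B}\mathbf 1[{\rm hol}(\partial B)\ne1],$$
where $B$ runs over all $r\times r$ squares. A square without fluxes has trivial holonomy, and a square with exactly one flux has non-trivial holonomy.

Consider a move bordering a flux $x$, and let $s$ be the sup-distance from $x$ to the nearest other flux. At scale $r$ only $2r$ squares are affected. If $r<s$, the move shifts $x$ to a neighbouring face, and the gains and losses at that scale cancel. So $F_1$ changes by $\lesssim1/(ms)$, and does not change if $s>\ell$. Since all fluxes lie in $S$,
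$$\mathcal E_\nu(F_1)\lesssim\frac{q^2}{m^2}\sum_{0<|x-y|\le\ell}\frac1{|x-y|^2}\lesssim\frac{\lambda^2L^2}m.\tag{12}$$

Suppose first that $L\ge\lambda^{-1/2}$. Given $S\neq\emptyset$, holonomy is a uniformly random homomorphism to $G$ from the free fundamental group of the torus punctured at $S$. The loop $\partial B$ is trivial if $S\cap B=\emptyset$. It is the commutator of two members of a free basis if $\emptyset\ne S\subset B$. Otherwise it is itself a member of a free basis. Its holonomy is non-trivial with respective probabilities
$$0,\qquad 1-k(G)/d,\qquad 1-1/d,$$
where $k(G)$ is the number of conjugacy classes. Each term of $\phi(S)=\mathbb E_\nu[F_1\mid S]$ is therefore increasing in $S$.

For $p\in B$, the set $S\setminus\{p\}$ is non-empty and disjoint from $B$ with probability $\gtrsim1$. Hence $\mathbb E[\phi(S+p)-\phi(S\setminus\{p\})]\gtrsim1$. Bessel's inequality for the independent indicators of $S$ gives
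$${\rm Var}_\nu F_1\ge{\rm Var}\,\phi\gtrsim q(1-q)L^2 .$$
With (12), this gives $t_{\rm rel}\gtrsim m/\lambda$, as required.

Suppose now that $L<\lambda^{-1/2}$, so that $\ell=L$. Let $h(g)$ be the fraction of the $L$ horizontal loops with non-trivial holonomy. Put $\theta=(1-F_1/2)_+$ and $F=h\theta$. The event $S=\emptyset$ has probability $\gtrsim1$. On it, $F$ takes each of the values $0,1$ with conditional probability at least $d^{-2}$. So ${\rm Var}_\nu F\gtrsim1$.

A move changes $h$ by at most $1/L$. It does not change $h$ if $g$ has at most one flux, because all horizontal holonomies are then conjugate, both before and after the move. If $g$ has at least two fluxes, with minimal mutual distance $s$, then every scale $r\le s$ contributes at least $2/m$ to $F_1$. Thus $\theta(g)\le m^{-1}\log_2(L/s)$. Using $qL^2\lesssim1$, we obtain
$$\mathcal E_\nu(F)\lesssim\mathcal E_\nu(F_1)+\frac1{m^2L^2}\,\mathbb E\Big[|S|\sum_{x\ne y\in S}\log^2\frac L{|x-y|}\Big]\lesssim\frac{\lambda^2L^2}m .$$
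This gives $t_{\rm rel}\gtrsim m/(\lambda^2L^2)$. ∎

These results combine to give the relaxation time.

**Theorem 4.3.** *Let $G$ be any non-trivial finite group, with couplings and rates as in Section 1. Uniformly for all sufficiently large $\beta$ and $L$,*
$$t_{\rm rel}\asymp\begin{cases}e^{2\beta}\,\dfrac{\log L}{L^2},&L\le e^{\beta/2},\\[2mm] \beta\,e^{\beta},&L\ge e^{\beta/2}.\end{cases}$$

**Proof.** The assertion is that $t_{\rm rel}\asymp\lambda^{-2}\ell^{-2}\log\ell$. By Propositions 3.3 and 4.2, only the upper bound for $L>N\lambda^{-1/2}$ remains. In this case $\lambda\ell^2=1$.

Let $\Gamma(R)$ be the best constant in $\|X-E_RX\|^2\le\Gamma(R)\mathcal E_R(X)$. Consider a rectangle with both sides at least $\ell$ and one side $a>N\ell$. In the middle third of that side choose $j\asymp\sqrt{a/\ell}$ disjoint closed strips of width $\lceil\sqrt{a\ell}\rceil$. Each strip is the overlap of a splitting $R=R_1^i\cup R_2^i$. The new sides lie in $[a/3,2a/3]$, and
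$$\sum_i\big(\mathcal E_{R_1^i}+\mathcal E_{R_2^i}\big)\le(j+1)\,\mathcal E_R .$$
Each overlap has at least $\ell^2\sqrt{a/\ell}$ faces. So Lemma 4.1 applies with $\varepsilon\le4d^4\exp(-\sqrt{a/\ell})$, once $N$ is large in terms of $d$. Averaging over $i$ gives
$$\Gamma(R)\le\big(1+C\sqrt{\ell/a}\big)\max_{i}\max\big(\Gamma(R^i_1),\Gamma(R^i_2)\big).$$

We iterate until both sides lie in $[\ell,N\ell]$. In each direction the lengths decrease geometrically, so the product of the factors is bounded. Proposition 3.2 then gives $\Gamma(R)\lesssim\ell^2\log\ell$.

Finally, we split the torus into two cylinders, and each cylinder into two rectangles, with two overlaps of width at least $L/10$ at each step. For $N$ large, Lemma 4.1 shows that each step costs at most a factor $4$. Hence $t_{\rm rel}\lesssim\ell^2\log\ell\asymp\beta e^\beta$. ∎

In particular, if $L\asymp e^{s\beta}$ with $s>0$, then $\beta^{-1}\log t_{\rm rel}\to\max(1,2-2s)$ as $\beta\to\infty$. The exponent decreases from the pair creation energy $2$ to the single-anyon energy $1$, and it does not depend on $G$.

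## 5 Concluding remarks

The Dirichlet form is monotone in the rates. If the rates for $\omega\ge0$ are only bounded above and below by powers of $\beta$, as for an Ohmic bath, then Theorem 4.3 holds up to powers of $\beta$. The activation energies are unchanged.

We have not determined the constants in the theorem, or the sharp worst-case mixing time. We have also given vertices and faces the same energy. With unequal energies, the exchange of two fluxes for a flux and a charge in Proposition 2.3 can cost energy, and the answer may then depend on the group.

Finally, Kitaev's model can be defined for any finite-dimensional Hopf $C^*$-algebra. Our proof uses the fact that two charges fuse into a charge without producing flux. This can fail for such algebras, and their sharp relaxation time is not settled here.
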